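\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\Dom{\operatorname{Dom}}
\def\Im{\operatorname{Im}}
\def\Ker{\operatorname{Ker}}
\def\Hom{\operatorname{Hom}}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cI{\mathcal I}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\tf{\tilde f}
\def\tg{\tilde g}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[HP-complexes and smooth vectors]{Leafwise homotopies and Hilbert-Poincar\'e complexes:\\ a short proof by smooth vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Benameur and Roy \cite{BR}. That theorem concerns the leafwise de Rham complex of a closed foliated manifold, viewed as a Hilbert-Poincar\'e (HP) complex over the maximal $C^*$-algebra of the monodromy groupoid of a complete transversal. It states that an oriented leafwise homotopy equivalence $f$ induces a homotopy equivalence of these complexes, up to an explicit Morita equivalence. One obtains the equality of the signature classes together with an explicit path between their representatives, as needed in the study of rho invariants.

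Higson and Roe \cite{HR} showed how a homotopy equivalence of HP-complexes produces such a path. The obstacle for de Rham complexes is that the pull-back of forms is in general unbounded for $L^2$ norms. Hilsum and Skandalis \cite{HS} replace $f$ by a submersion defined on a disc bundle and integrate against a Thom form. This has become the usual method, see \cite{Wahl, Fukumoto} and, for Lie groupoids, \cite{Zenobi}. Benameur and Roy instead compose the pull-back with a smoothing function $\phi(\Delta)$ of the Laplacian. Both substitutes lose the formal properties of a pull-back, so that one has to prove that on cohomology
\begin{enumerate}
\item the substitute of a composite is the composite of the substitutes;
\item homotopic maps have the same substitute;
\item the substitute respects Poincar\'e duality.
\end{enumerate}
For foliations, each step must also be carried through the Morita equivalences.

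We work with the pull-back itself. The two foliations are placed in one groupoid, where $f$ and its homotopy inverse $g$ lift to equivariant maps $\tf$ and $\tg$. We then prove a single estimate (Proposition \ref{key}): \emph{the pull-back by an equivariant map is continuous on the space $\bigcap_n\Dom\Delta^n$ of smooth vectors of the maximal Hilbert module.} It holds because the pull-back of the kernel of a parametrix is again a compactly supported kernel. Now, if $T$ is the Hodge operator, the identities
$$
\tg^*\tf^*-1=dK+Kd,\qquad \la \tf^*\alpha,T^{-1}\tf^*\beta\ra=\la\alpha,T^{-1}\beta\ra
$$
are, on compactly supported forms, Cartan's formula and the change of variables formula for a map of degree one. They extend by continuity to the smooth vectors, which compute the unreduced cohomology. The main result (Theorem \ref{main}) follows in a few lines, for the same operators $f^*_\phi$ and the same Morita isomorphisms as in \cite{BR}. There is no auxiliary submersion, no Thom form, no composition formula for regularized maps, and no adjoint to compute.

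Several ingredients are borrowed. For a single leaf, the smooth vectors are the smooth forms with coefficients in the flat $C^*$-algebra bundle, a familiar complex in this subject \cite{KM, LLP}. Sobolev estimates for pull-backs along individual leaves appear in \cite{HL, BH}, and smoothing by functions of $\Delta$ in \cite{HL, BR}. The degree formula also enters the duality argument of \cite{BR}. The linking groupoid is a standard device, applied to the signature in \cite{Zenobi}. The splitting of a degree one map by its dual comes from surgery theory \cite{Wall}, and our path is a one-step form of the path of \cite{HR}. Our contribution is the reduction of the whole theorem to Proposition \ref{key}. Apart from textbook material \cite{BT, Lance}, we quote only the equivalence theorem for groupoid $C^*$-algebras and the existence of leafwise parametrices. No result of \cite{BR} is used.

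Section \ref{review} contains the background on HP-complexes, with proofs. Section \ref{modules} introduces the linking groupoid and proves the estimate. The theorem is stated and proved in Section \ref{final}.

\section{Review of Hilbert-Poincar\'e complexes}\label{review}

The results of this section are known and involve no map between foliations. For regular operators, their functional calculus and their tensor products we refer to \cite[Chapters 9 and 10]{Lance}.

\subsection{Regular HP-complexes}

Cohomology is always unreduced: $H(\cE,d)=\Ker d/\Im d$.

\begin{definition}
A $p$-dimensional HP-complex $(\cE,d,T)$ over a $C^*$-algebra $\cA$ consists of a countably generated Hilbert $\cA$-module $\cE$ graded by $\{0,\dots,p\}$, a regular operator $d$ of degree one with $\Im d\subset\Ker d$, and an adjointable operator $T$ sending degree $k$ to degree $p-k$. Writing $\delta=d^*$, one requires that
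\begin{enumerate}
\item $T^*=(-1)^{k(p-k)}T$ in degree $k$;
\item $T(\Dom\delta)\subset\Dom d$, and $T\delta=(-1)^kdT$ on $\Dom\delta$ in degree $k$;
\item $T$ induces a bijection $H(\cE,\delta)\to H(\cE,d)$;
\item $B=d+\delta$ is self-adjoint and regular, with compact resolvent.
\end{enumerate}
\end{definition}

Let $p=2l+1$. Call \emph{duality} a bounded self-adjoint operator $\Sigma$ which exchanges even and odd degrees, satisfies $-\Sigma\delta\subset d\Sigma$, and induces a bijection $H(\cE,\delta)\to H(\cE,d)$. The operator $S$ equal to $i^{k(k-1)+l}T$ in degree $k$ is a duality.

\begin{lemma}[cf.\ \cite{HR}, Lemma 3.5]\label{invertible}
If $\Sigma$ is a duality, then $B\pm\Sigma$ are invertible with compact inverses.
\end{lemma}

\begin{proof}
Since $-\Sigma$ is also a duality, we treat $B+\Sigma$. The mapping cone differential $\partial=\left(\begin{smallmatrix}d&\Sigma\\0&\delta\end{smallmatrix}\right)$ is closed, and $\Ker\partial=\Im\partial$ because $\Sigma$ is bijective on cohomology. By the open mapping theorem there is $c>0$ such that every $z\in\Ker\partial$ has a primitive of norm at most $c\|z\|$.

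Let $u=(x,x)$ with $x\in\Dom B$ and $\|u\|=1$, and let $\epsilon$ be the norm of
$$
(\partial+\partial^*)u=((B+\Sigma)x,(B+\Sigma)x).
$$
The vectors $\partial u$ and $\partial^*u$ are orthogonal, so both have norm at most $\epsilon$. Write $\partial u=\partial w$ with $\|w\|\le c\epsilon$, and then $u-w=\partial v$ with $\|v\|\le c(1+c\epsilon)$. We get
$$
1=\|\la u,w\ra+\la\partial^*u,v\ra\|\le c\epsilon+c\epsilon(1+c\epsilon).
$$
Hence $B+\Sigma$ is bounded below. As a bounded self-adjoint perturbation of $B$ it is self-adjoint and regular, so it is invertible. The inverse is compact by the resolvent identity.
\end{proof}

Thus $U=(B+S)(B-S)^{-1}$ is an invertible element of $1+\cK(\cE)$ which preserves parity. The \emph{signature} is the class in $K_1(\cA)$ of its restriction to even degrees. For the de Rham complex, $S^2=1$ and $U=(D+i)(D-i)^{-1}$, where $D=iBS$ is the signature operator.

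\subsection{Homotopy of HP-complexes}

A \emph{chain map} $A:\cE'\to\cE$ is an adjointable operator of degree zero with $Ad'\subset dA$. Its adjoint then satisfies $A^*\delta\subset\delta'A^*$. We write $[A]$ for the map induced on cohomology.

\begin{definition}
A homotopy equivalence of HP-complexes is a chain map $A:\cE'\to\cE$ such that $[A]$ is bijective and $[AT'A^*]=[T]$.
\end{definition}

\begin{proposition}\label{path}
Let $p$ be odd and let $A$ be a homotopy equivalence. For $0\le\theta\le\pi$ set
$$
\Sigma_\theta=\begin{pmatrix}\cos\theta\;S&\sin\theta\;AS'\\ \sin\theta\;S'A^*&-\cos\theta\;S'\end{pmatrix},\qquad
U_\theta=(\mathbf B+\Sigma_0)(\mathbf B-\Sigma_\theta)^{-1}(1\oplus U'),
$$
where $\mathbf B=B\oplus B'$. Then $U_\theta$ is a norm continuous path of parity preserving invertible elements of $1+\cK(\cE\oplus\cE')$ from $U\oplus1$ to $1\oplus U'$. In particular the two signatures agree.
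\end{proposition}

\begin{proof}
We have $[S]=[A][S'][A^*]$, so $[A^*]$ is bijective, and so is
$$
[\Sigma_\theta]=\begin{pmatrix}[A]&0\\0&1\end{pmatrix}
\begin{pmatrix}\cos\theta\,[S']&\sin\theta\,[S']\\ \sin\theta\,[S']&-\cos\theta\,[S']\end{pmatrix}
\begin{pmatrix}[A^*]&0\\0&1\end{pmatrix}.
$$
Hence $\Sigma_\theta$ is a duality. By Lemma \ref{invertible} and the resolvent identity, $(\mathbf B-\Sigma_\theta)^{-1}$ is compact and norm continuous in $\theta$. The invertible operator
$$
(\mathbf B+\Sigma_0)(\mathbf B-\Sigma_\theta)^{-1}=1+(\Sigma_0+\Sigma_\theta)(\mathbf B-\Sigma_\theta)^{-1}
$$
equals $U\oplus U'^{-1}$ at $\theta=0$ and $1$ at $\theta=\pi$.
\end{proof}

\subsection{The leafwise de Rham HP-complex}\label{derham}

Let $M$ be a closed manifold with an oriented $p$-dimensional foliation and a leafwise metric, and let $\Lambda$ be the bundle of complex leafwise forms. Let $\cL$ be a Lie groupoid over $M$ whose range map $r$ makes each fibre of the source map $s$ a covering of a finite union of leaves. The monodromy groupoid is an example. Put
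$$
\cL_Z=s^{-1}(Z),\qquad \cL^Y=r^{-1}(Y),\qquad \cL^Y_Z=\cL^Y\cap\cL_Z .
$$
The fibres $\cL_m$ are oriented Riemannian manifolds, and sections of $r^*\Lambda$ are families of forms on them. The fibrewise operators $d$, $\delta$, $B=d+\delta$, $\Delta=B^2$ and the Hodge operator $T$ commute with the right translations $\rho_\gamma:\cL_{r(\gamma)}\to\cL_{s(\gamma)}$. The fibres are Hausdorff but $\cL$ need not be. As usual, $C^j_c$ denotes the span of the $C^j$ sections with compact support in a Hausdorff open set, extended by zero.

A \emph{complete transversal} is a transversal of the foliation which meets every orbit of $\cL$. If each of $Y$, $Z$ is a complete transversal or $M$ itself, then $\cL^Y_Z$ is an equivalence between the groupoids $\cL^Y_Y$ and $\cL^Z_Z$. The equivalence theorem (\cite{MRW}, and \cite[\S5]{MW} in the non-Hausdorff case) says that $C_c(\cL^Y_Z)$, with the convolution actions and the inner products $a*b^*$ and $a^**b$, completes to an imprimitivity bimodule $\cI^Y_Z$ between the maximal algebras $C^*(\cL^Y_Y)$ and $C^*(\cL^Z_Z)$.

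For a complete transversal $Z$, let $\cE_Z$ be the Hilbert $C^*(\cL_Z^Z)$-module obtained by completing $\Omega_Z=C_c^\infty(\cL_Z,r^*\Lambda)$ for
\begin{equation}\label{inner}
\la\alpha,\beta\ra(\gamma)=\int_{\cL_{r(\gamma)}}\bar\alpha\wedge\rho_\gamma^*\,T\beta,\qquad\gamma\in\cL^Z_Z .
\end{equation}
An isometric embedding of $\Lambda$ in a trivial bundle makes $\cE_Z$ a summand of some $(\cI^M_Z)^N$. Since $C^*(\cL)$ acts on $\cI^M_Z$ by compact operators, we get:
\begin{itemize}
\item[(K)] Every kernel $\kappa\in C_c(\cL,\Hom(s^*\Lambda,r^*\Lambda))$ defines a compact operator on $\cE_Z$ by
$(\kappa*\omega)(\gamma)=\int_{\cL_{s(\gamma)}}\kappa(\gamma\eta^{-1})\,\omega(\eta)\,d\eta$.
\end{itemize}
We also use the calculus of compactly supported invariant pseudodifferential operators, which is built in foliation charts \cite{Connes, NWX, Vassout}. These operators preserve every $\Omega_Z$, their orders add under composition, and:
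\begin{itemize}
\item[(P)] An operator of order less than $-p-j$ has a kernel of class $C_c^j$. For each $n\ge1$, the elliptic operator $B^n$ has a formally self-adjoint parametrix $Q_n$ of order $-n$, so that $1=Q_nB^n+R_n$ with $R_n$ a kernel of class $C_c^\infty$.
\end{itemize}
We keep the notations $d,\delta,B,T$ for the closures on $\cE_Z$.

\begin{lemma}[cf.\ \cite{Vassout}]\label{HP}
The triple $(\cE_Z,d,T)$ is an HP-complex, and $\Omega_Z$ is a core for every power of $B$. If $\psi$ is bounded and continuous, then $\psi(\Delta)$ preserves degrees and commutes with $d$, $\delta$ and $T$.
\end{lemma}

\begin{proof}
Write $Q=Q_n$, $R=R_n$, and let $P$ be the closure of $B^n|_{\Omega_Z}$. Some power $Q^{2^j}$ is compact by (P) and (K). Repeated use of $\|Q\omega\|^2\le\|\omega\|\,\|Q^2\omega\|$ shows that $Q$ is bounded, hence self-adjoint and compact. On $\Omega_Z$ we have $PQ=1-R^*$, and $PR$ is a smooth kernel. So $J(u,v)=Ru+Qv$ maps $\cE_Z\oplus\cE_Z$ into $\Dom P$, and $PJ$ is adjointable. Taking adjoints in $PQ=1-R^*$ gives $J(u,P^*u)=u$ for $u\in\Dom P^*$. Thus $P=P^*$, and the graph of $P$ is the range of the adjointable idempotent $(J,PJ)$. The graph is therefore complemented, which means that $P$ is regular. Having no proper symmetric extension, $P$ is the $n$-th power of $B$. For $n=1$ we see that $(B\pm i)^{-1}=(QB+R)(B\pm i)^{-1}$ is compact.

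The grading and $T$ commute with $\Delta$ on a core, hence with $\psi(\Delta)$. Since $\la d\omega,\delta\omega\ra=0$ on $\Omega_Z$, we have $B\subset d+\delta$. Separating degrees in $B\psi(\Delta)\omega=\psi(\Delta)B\omega$ and passing to closures, we find that $\psi(\Delta)$ commutes with $d$ and $\delta$. By adjunction it commutes with $d^*$. Approximating $u$ by $e^{-t\Delta}u\in\Dom B$ now gives $d^*=\delta$ and $B=d+\delta$. The operator $d$ is regular because $(1+\delta d)(1+d\delta)\Omega_Z=(1+\Delta)\Omega_Z$ is dense. The other axioms follow from the usual identities for the unitary $T$.
\end{proof}

The \emph{smooth vectors} form the Fr\'echet space
$$
\cE_Z^\infty=\bigcap_n\Dom\Delta^n,\qquad\text{with seminorms }\|\Delta^nu\|,\quad n\ge0 .
$$
By Lemma \ref{HP}, $\Omega_Z$ is dense in it, and $d$, $\delta$, $\psi(\Delta)$ act continuously on it. A \emph{cutoff function} is a Schwartz function $\phi$ on $\mathbb R$ with $\phi(0)=1$. For such a function, $\phi(\Delta)$ maps $\cE_Z$ continuously to $\cE_Z^\infty$.

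\begin{lemma}\label{smooth}
For every cutoff function $\phi$, the operator $\phi(\Delta)$ and the inclusion $\cE_Z^\infty\subset\cE_Z$ induce mutually inverse isomorphisms between $H(\cE_Z,d)$ and $H(\cE_Z^\infty,d)$.
\end{lemma}

\begin{proof}
Let $\psi(x)=(1-\phi(x))/x$. If $du=0$, then $v=\psi(\Delta)u$ lies in $\Dom\Delta$ and $dv=0$. Hence $u-\phi(\Delta)u=B^2v=d\delta v$. If $u$ is a smooth vector, so is $\delta v$.
\end{proof}

\section{Hilbert modules and pull-back maps}\label{modules}

Let $(V,\cF)$ and $(V',\cF')$ be closed manifolds with oriented $p$-dimensional foliations, leafwise metrics, monodromy groupoids $\cG$, $\cG'$ and complete transversals $X$, $X'$. Let $f:V\to V'$ be a leafwise homotopy equivalence with inverse $g$. This means that $f$ and $g$ are smooth and send leaves into leaves, and that there are smooth homotopies $h_t$ from $\mathrm{id}_V$ to $gf$ and $h'_t$ from $\mathrm{id}_{V'}$ to $fg$ which move each point inside its leaf. We still write $f$ and $g$ for the induced groupoid morphisms.

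\subsection{The Hilbert bimodule of a leafwise homotopy equivalence}

Set $M=V\sqcup V'$ and $F=f\sqcup\mathrm{id}:M\to V'$. The \emph{linking groupoid} is
$$
\cL=\{(m,\gamma',n)\in M\times\cG'\times M:\ F(m)=r(\gamma'),\ F(n)=s(\gamma')\},
$$
with range $m$, source $n$, and the product inherited from $\cG'$.

\begin{lemma}\label{linking}
The groupoid $\cL$ is of the type considered in \S\ref{derham}, and each of $X$, $X'$ is a complete transversal for it. Each source fibre is the disjoint union of the universal covers of a leaf of $\cF$ and of the corresponding leaf of $\cF'$. Moreover $\cL^{V'}_{V'}=\cG'$, and $\gamma\mapsto(r(\gamma),f(\gamma),s(\gamma))$ identifies $\cG$ with $\cL^V_V$.
\end{lemma}

\begin{proof}
The paths $t\mapsto h_t(v)$ issued from nearby points follow the same chain of foliation charts. So $gf$ acts on local transversals by holonomy, and likewise $fg$. The differentials of $f$ and $g$ are thus both injective on the normal bundles, hence bijective. In particular $F$ is transverse to $\cF'$ and pulls it back to the foliation of $M$. Transversality makes $\cL$ a Lie groupoid, and $\cL_n$ is the pull-back by $F$ of the universal cover $\cG'_{F(n)}\to L'$ of the leaf through $F(n)$.

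The homotopies also show that $f^{-1}(L')$ is a single leaf $L$ and that $f:L\to L'$ is a homotopy equivalence. So the orbits of $\cL$ are the sets $L\sqcup L'$, and the fibres are as stated. The smooth morphism $\cG\to\cL^V_V$ is the identity on units and a diffeomorphism on each source fibre, so it is an isomorphism.
\end{proof}

The decomposition $\cL=\cL^V\sqcup\cL^{V'}$ splits each complex as $\cE_Z=\cE^V_Z\oplus\cE^{V'}_Z$. The de Rham HP-complexes of the two foliations are $\cE^V_X$ and $\cE^{V'}_{X'}$.

\begin{lemma}\label{tensor}
For complete transversals $Y$ and $Z$, convolution is a unitary
$$
\cE_Y\otimes_{C^*(\cL_Y^Y)}\cI^Y_Z\longrightarrow\cE_Z .
$$
It respects the splittings, and carries $P\otimes1$ to $P$ when $P$ is $d$, $B$, $T$, a kernel as in {\rm(K)}, or a bounded continuous function of $\Delta$.
\end{lemma}

\begin{proof}
It is isometric since $\la\alpha*a,\beta*b\ra=a^**\la\alpha,\beta\ra*b$. Given $\omega\in\Omega_Z$, choose $\chi\in C_c^\infty(Z)$ with $\omega*\chi=\omega$. A partition of unity gives a finite sum $\chi=\sum a_i^**b_i$, with $a_i,b_i$ smooth and supported in local bisections of $\cL^Y_Z$. Then $\omega=\sum(\omega*a_i^*)*b_i$. So the algebraic tensor product of $\Omega_Y$ and $C_c^\infty(\cL^Y_Z)$ is mapped onto $\Omega_Z$. These spaces are cores, and invariant operators commute with right convolution. The assertion for functions of $\Delta$ follows from that for $B$.
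\end{proof}

Call a map $u$ between two of the spaces $\cL^V$, $\cL^{V'}$ \emph{equivariant} if $s\circ u=s$ and $u(\eta\gamma)=u(\eta)\gamma$. Let $\tau_t(v')\in\cG'$ be the class of the path traced by $h'$ from $v'$ to $h'_t(v')$. The formulas
\begin{align*}
\tf(v,\gamma',n)&=(f(v),\gamma',n),\\
\tg(v',\gamma',n)&=(g(v'),\tau_1(v')\gamma',n),\\
\tilde h_t(v',\gamma',n)&=(h'_t(v'),\tau_t(v')\gamma',n)
\end{align*}
define smooth equivariant maps $\tf:\cL^V\to\cL^{V'}$, $\tg:\cL^{V'}\to\cL^V$ and $\tilde h_t:\cL^{V'}\to\cL^{V'}$. On each source fibre they lift $f$, $g$, $h'_t$ to the universal covers, and
\begin{equation}\label{homotopy}
\tilde h_0=\mathrm{id},\qquad\tilde h_1=\tf\circ\tg .
\end{equation}

We now match these objects with the definitions of \cite{BR}. For $N\subset V$, the graph of $f$ is
$$
\cG^N_{X'}(f)=\{(v,\gamma')\in N\times\cG'_{X'}:\ f(v)=r(\gamma')\},
$$
with left action $\gamma\cdot(v,\gamma')=(r(\gamma),f(\gamma)\gamma')$ and the obvious right action. The bimodule $\cE^X_{X'}(f)$ is the maximal completion of $C_c(\cG^X_{X'}(f))$, and similarly for $g$. The \emph{Morita isomorphism}
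$$
\cE^{X'}_X(g)\otimes_{C^*(\cG_X^X)}\cE^X_{X'}(f)\longrightarrow C^*({\cG'}^{X'}_{X'})
$$
is summation along the fibres of $((x',\gamma),(s(\gamma),\gamma'))\mapsto\tau_1(x')^{-1}f(\gamma)\gamma'$. The one in the other order is defined symmetrically, using $h$. Consider the maps
\begin{align*}
\cG^V_{X'}(f)&\to\cL^V_{X'},&(v,\gamma')&\mapsto(v,\gamma',s(\gamma')),\\
\cG^{V'}_X(g)&\to\cL^{V'}_X,&(v',\gamma)&\mapsto(v',\tau_1(v')^{-1}f(\gamma),s(\gamma)).
\end{align*}
They are diffeomorphisms, with inverses $(r,\tf)$ and $(r,\tg)$. They respect both actions; for the second map this uses the relation $\tau_1(r(\gamma'))\gamma'=fg(\gamma')\tau_1(s(\gamma'))$ provided by $h'$. Thus $\cE^X_{X'}(f)=\cI^X_{X'}$ and $\cE^{X'}_X(g)=\cI^{X'}_X$ are mutually dual imprimitivity bimodules. The second projections of the graphs become $\tf$ and $\tg$, and the Morita isomorphism displayed above becomes convolution in $\cL$.

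\subsection{Pull-back maps on smooth vectors}

\begin{proposition}\label{key}
Let $M_0,M_1\in\{V,V'\}$ and let $u:[0,1]\times\cL^{M_0}\to\cL^{M_1}$ be a smooth family of equivariant maps $u_t$. Then $u$ is proper over each source fibre. Let $W$ be one of the fibrewise operators
$$
\omega\longmapsto u_t^*\omega,\qquad\omega\longmapsto K\omega=\int_0^1\iota_{\partial_t}u^*\omega\;dt,
$$
the result being extended by zero outside $\cL^{M_0}$. For every complete transversal $Z$:
\begin{enumerate}
\item $W$ preserves $\Omega_Z$ and extends to a continuous operator on $\cE_Z^\infty$;
\item for every cutoff function $\phi$, the operator $W\phi(\Delta)$ is compact on $\cE_Z$, and the unitaries of Lemma \ref{tensor} carry $W\phi(\Delta)\otimes1$ to $W\phi(\Delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Viewing points of $M$ as units, we have $u_t(\gamma)=u_t(r(\gamma))\gamma$. Hence $(t,\gamma)\mapsto(t,r(\gamma),u_t(\gamma))$ is a homeomorphism onto the closed subset
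$$
\{(t,m,\eta):\ r(u_t(m))=r(\eta)\}\subset[0,1]\times M_0\times\cL^{M_1},
$$
with inverse $(t,m,\eta)\mapsto(t,u_t(m)^{-1}\eta)$. As $[0,1]\times M_0$ is compact and Hausdorff, inverse images under $u$ of compact sets are compact, and those of Hausdorff sets are Hausdorff. This gives properness. It also shows that $W$ preserves the fibrewise forms of class $C^j_c$, on $\cL$ or on $\cL_Z$, for every $j\le\infty$. (For $K$, split $u^*\omega$ over product charts by a partition of unity before integrating in $t$.)

A kernel $\kappa$ is a fibrewise form with coefficients in the dual of $s^*\Lambda$, which is constant along each source fibre. So $W$ and $\Delta$ act on kernels. They commute with right translations, so differentiation under the integral sign gives
$$
\Delta^jW(\kappa*\omega)=(\Delta^jW\kappa)*\omega\qquad\text{for $\kappa$ of class $C_c^{2j}$ and $\omega\in\Omega_Z$.}
$$
Given $j$, choose $n$ with $2n>p+2j$ and apply $\Delta^jW$ to the identity $\omega=Q_{2n}\Delta^n\omega+R_{2n}\omega$ of (P). We obtain
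\begin{equation}\label{estimate}
\Delta^jW\omega=\kappa_1*\Delta^n\omega+\kappa_2*\omega,\qquad\kappa_1=\Delta^jWQ_{2n},\quad\kappa_2=\Delta^jWR_{2n}.
\end{equation}
The kernels $\kappa_1,\kappa_2$ are of class $C_c$, so they are compact operators by (K). Hence $\|\Delta^jW\omega\|\le c_j(\|\Delta^n\omega\|+\|\omega\|)$, which proves the first item.

For $j=0$, equation \eqref{estimate} extends to smooth vectors and gives
$$
W\phi(\Delta)=\kappa_1\,\Delta^n\phi(\Delta)+\kappa_2\,\phi(\Delta).
$$
The function $x^n\phi(x)$ is bounded and the kernels do not depend on $Z$. The second item follows from (K) and Lemma \ref{tensor}.
\end{proof}

The proposition applies in particular to the constant families $\tf$ and $\tg$.

\begin{definition}
The pull-back maps associated with a cutoff function $\phi$ are
\begin{align*}
f_\phi^*=\tf^*\phi(\Delta)&:\ \cE^{V'}_{X'}\longrightarrow\cE^V_{X'}\cong\cE^V_X\otimes\cE^X_{X'}(f),\\
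g_\phi^*=\tg^*\phi(\Delta)&:\ \cE^V_X\longrightarrow\cE^{V'}_X\cong\cE^{V'}_{X'}\otimes\cE^{X'}_X(g).
\end{align*}
\end{definition}

They are compact, hence adjointable. They are chain maps because $\tf^*$ and $\tg^*$ commute with $d$ on $\Omega_Z$, and so on smooth vectors. In terms of the graphs, each consists of $\phi(\Delta)$, the pull-back along the second projection, and the inverse of the convolution unitary. This description is symmetric in $f$ and $g$. It is the definition of \cite{BR}, where $\phi$ is further required to have a compactly supported Fourier transform.

\section{Leafwise homotopy equivalence and HP-complexes}\label{final}

Recall from \cite{BT} that a proper smooth map $u$ between connected oriented $p$-manifolds satisfies $\int u^*\omega=\deg(u)\int\omega$ for all compactly supported $p$-forms $\omega$. The degree is multiplicative and invariant under proper homotopies. By \eqref{homotopy} and Proposition \ref{key}, we thus have $\deg\tf\cdot\deg\tg=1$ on every source fibre. The equivalence $f$ is \emph{oriented} when its lifts $\tf$ to the universal covers of the leaves have degree $+1$. In that case $g$ is oriented too.

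The following statement contains Theorem 4.6 and Proposition 4.10 of the arXiv version of \cite{BR}, together with their consequence for the signature.

\begin{theorem}\label{main}
Let $f:(V,\cF)\to(V',\cF')$ be an oriented leafwise homotopy equivalence with homotopy inverse $g$, and let $\phi$ be a cutoff function.
\begin{enumerate}
\item The maps $f_\phi^*$ and $g_\phi^*$ induce isomorphisms in unreduced cohomology, which do not depend on $\phi$. Under the Morita isomorphisms, their inverses are induced by $g_\phi^*\otimes1$ and $f_\phi^*\otimes1$ respectively.
\item The map $f_\phi^*$ is a homotopy equivalence of HP-complexes over the maximal algebra $C^*({\cG'}^{X'}_{X'})$, from $(\cE^{V'}_{X'},d,T)$ to $(\cE^V_X\otimes\cE^X_{X'}(f),d\otimes1,T\otimes1)$.
\item Let $p$ be odd, and let $U_V$, $U_{V'}$ be the Cayley transforms of the two leafwise signature operators. The path of Proposition \ref{path}, with $A=f_\phi^*$, joins $(U_V\otimes1)\oplus1$ to $1\oplus U_{V'}$. In particular the Morita equivalence $\cE^X_{X'}(f)$ sends the signature of $(V,\cF)$ to that of $(V',\cF')$.
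\end{enumerate}
\end{theorem}

For the proof we work over the single transversal $Z=X'$. Put $\cE=\cE^V_{X'}$, $\cE'=\cE^{V'}_{X'}$ and
$$
A=\tf^*\phi(\Delta):\cE'\to\cE,\qquad C=\tg^*\phi(\Delta):\cE\to\cE' .
$$
Then $A=f_\phi^*$. By Proposition \ref{key} and the associativity of convolution, $C$ is $g_\phi^*\otimes1$ followed by the Morita isomorphism.

\subsection{The Poincar\'e lemma}

\begin{lemma}\label{poincare}
The maps $[A]$ and $[C]$ do not depend on $\phi$, and $[C][A]=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{smooth} we may compute cohomology with smooth vectors, and there $[A]=[\tf^*]$ and $[C]=[\tg^*]$. Let $K$ be the operator associated with the family $\tilde h_t$. By \eqref{homotopy}, Cartan's formula on each source fibre gives
$$
\tg^*\tf^*-1=dK+Kd
$$
on the smooth compactly supported forms in $\cE'$. By Proposition \ref{key} this identity extends to all smooth vectors of $\cE'$.
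\end{proof}

\subsection{Compatibility with Poincar\'e duality}

Set $A^!=TA^*T^{-1}$ and $C^!=TC^*T^{-1}$. These are chain maps. Indeed $A^*$ and $C^*$ preserve degrees and commute with $\delta$, while the unitary $T$ intertwines $\delta$ and $d$ up to a sign which depends only on the degree.

\begin{lemma}\label{duality}
We have $A^!A=|\phi|^2(\Delta)$ on $\cE'$ and $C^!C=|\phi|^2(\Delta)$ on $\cE$.
\end{lemma}

\begin{proof}
Let $u$ be $\tf$ or $\tg$, and let $\alpha,\beta\in\Omega_{X'}$ be supported in its target. The map $u$ commutes with right translations and has degree one on each source fibre. So \eqref{inner} gives
$$
\la u^*\alpha,T^{-1}u^*\beta\ra(\gamma)=\int u^*(\bar\alpha\wedge\rho_\gamma^*\beta)=\int\bar\alpha\wedge\rho_\gamma^*\beta=\la\alpha,T^{-1}\beta\ra(\gamma).
$$
By Proposition \ref{key}, the equality $\la u^*\alpha,T^{-1}u^*\beta\ra=\la\alpha,T^{-1}\beta\ra$ in the maximal $C^*$-algebra extends to smooth vectors. Apply it to $\alpha=\phi(\Delta)x$ and $\beta=\phi(\Delta)y$, and use that $T$ commutes with functions of $\Delta$.
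\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $|\phi|^2$ is a cutoff function, Lemmas \ref{smooth}, \ref{poincare} and \ref{duality} give
$$
[C][A]=1,\qquad[C^!][C]=1,\qquad[A^!][A]=1 .
$$
The first relation shows that $[C]$ is surjective and the second that it is injective. So $[A]$ and $[C]$ are mutually inverse. This is the first item for $f_\phi^*$, and exchanging the two foliations gives it for $g_\phi^*$.

As $[A]$ is invertible, the third relation gives $[A][A^!]=1$. Therefore
$$
[ATA^*]=[A][A^!][T]=[T],
$$
which is the second item, in view of Lemma \ref{tensor}.

By the same lemma, the operator $U$ of the complex $\cE$ is $U_V\otimes1$. Its even part represents the image of the signature of $(V,\cF)$ under the Morita equivalence. The third item now follows from Proposition \ref{path}.
\end{proof}

\end{document}
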